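\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{rem}{Remark}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{\mathsf{Inf}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\cloud}{\mathsf{cloud}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}

\begin{document}

\title{Approximability of $k$-LUT Mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a Boolean network and a fixed integer $k$, the $k$-LUT Mapping problem asks to cover the network with the fewest lookup tables of $k$ inputs each, where a gate may be duplicated in several tables. This is the area minimization step in the synthesis of field-programmable gate arrays. It has been known to be NP-hard since the early 1990s, but its approximability has remained open.

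We show that the best ratio achievable in polynomial time is $k^{1 \pm o(1)}$. For every $\epsilon>0$ and every sufficiently large $k$, no polynomial time algorithm achieves ratio $k^{1-\epsilon}$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$, even when all gates have fan-in two. We also give a randomized algorithm with ratio $(1+o(1))\,k\ln k$ that runs in time $2^{O(k)}n^{O(1)}$. In particular, the problem has a constant factor approximation for each fixed $k$.
\end{abstract}

\section{Introduction}

Given a Boolean network and a library of cells, the {\em Technology Mapping} problem asks to cover the network by cells at the least cost. In a field-programmable gate array (FPGA) the cells are {\em lookup tables} (LUTs), and a $k$-LUT can be programmed to compute any function of $k$ bits. A piece of the network therefore fits in one cell whenever at most $k$ signals enter it. This turns mapping into a question about small vertex cuts in a directed acyclic graph.

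The two basic objectives are the depth of the resulting network of LUTs and its {\em area}, the number of LUTs. Cong and Ding~\cite{CD94a} showed that depth can be minimized exactly in polynomial time. Area minimization is NP-hard~\cite{LP93,FS94,ZMM96}, and for three decades it has been attacked mainly by heuristics. A single LUT can absorb any number of gates, so even for a fixed $k$ it is not clear that a bounded approximation ratio is possible. To our knowledge, no ratio depending only on $k$ was known, and neither was any hardness factor growing with $k$.

We determine the approximability of area minimization up to a factor of $k^{o(1)}$. It is essentially linear in $k$. Below we state the results precisely, compare them with earlier work, and list the questions that remain.

\subsection{Problems and Our Results}

A {\em network} is a directed acyclic graph with $n$ nodes. Its sources form the set $I$ of {\em inputs}, and its other nodes are {\em gates}. Every gate has at most $k$ in-neighbors, where $k \geq 2$. A set $O$ of gates is designated as the {\em outputs}.
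\begin{itemize}
\item A {\em cut} of a gate $v$ is a set $C$ of nodes, with $v\notin C$, that meets every directed path from an input to $v$. It is a {\em $k$-cut} if $|C|\leq k$. In that case one $k$-LUT can compute $v$ from the values on $C$.
\item A {\em mapping} is a set $S\supseteq O$ of gates such that each $v\in S$ has a $k$-cut contained in $S\cup I$.
\item {\em $k$-LUT Mapping} asks for a mapping of minimum size. We write $\OPT$ for this size.
\end{itemize}
This is the standard structural formulation (see~\cite{MCB07}). It allows duplication of gates, and it does not allow the logic to be resynthesized.

Our first result is a nearly linear lower bound on the approximation ratio.

\begin{theorem}
\label{thm:hard}
For every $\epsilon>0$ there is $k_0$ such that the following holds for each fixed $k\geq k_0$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no randomized polynomial time algorithm approximates $k$-LUT Mapping within a factor of $k^{1-\epsilon}$, even on networks of fan-in two.
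\end{theorem}

The second result shows that the exponent cannot be improved.

\begin{theorem}
\label{thm:alg}
Let $\lambda=\ln 2k$. There is a randomized algorithm that runs in time $2^{O(k)}n^{O(1)}$ and returns a mapping of expected size at most $\bigl(k(\lambda+\ln\lambda+4)+2\bigr)\cdot\OPT$.
\end{theorem}

The algorithm rounds a covering linear program (LP). Ordinary rounding would lose a factor of $\log n$. We avoid this loss by paying only for the cuts that the outputs turn out to need. The proof is short and appears in Appendix~\ref{sec:alg}.

Theorem~\ref{thm:hard} goes through an intermediate problem that we call {\em Shift Cover}, with parameters $g$ and $\ell$. An instance has a finite set $Y$, and we put $\Omega=Y\times\Z_\ell$. For $z=(y,j)\in\Omega$ and $t\in\Z_\ell$, let $z+t=(y,j+t)$. The instance also lists a distribution $\calD$ on $\Omega^g$ with rational probabilities. All $g$ marginals of $\calD$ equal one distribution $\nu$, of the form $\nu(y,j)=p(y)/\ell$. The numbers $p(y)$ are positive and have a polynomially bounded common denominator. A set $A\subseteq\Omega$ {\em covers} a tuple $(z_1,\dots,z_g)$ if there is a $t$ with $z_i+t\in A$ for all $i$.

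\begin{theorem}
\label{thm:shift}
For every rational $\epsilon\in(0,1)$ there are constants $g$ and $c$ such that, for every sufficiently large $\ell$ and $\delta:=\ell^{-\epsilon}/10$, it is NP-hard to distinguish the following two kinds of instances.
\begin{itemize}
\item Completeness: Some $A\subseteq\Omega$ has at most $c\ln\ell$ points in each set $\{y\}\times\Z_\ell$, and covers a tuple drawn from $\calD$ with probability at least $1-\ell^{-2}$.
\item Soundness: Every $f:\Omega\to[0,1]$ with $\E_\nu f\leq\delta$ satisfies
\[
\E_{(z_1,\dots,z_g)\sim\calD}\ \min\Bigl\{1,\ \sum_{t\in\Z_\ell}\prod_{i=1}^g f(z_i+t)\Bigr\}\leq\frac14 .
\]
\end{itemize}
\end{theorem}

The proof uses the 2-to-2 Games Theorem. We do not assume the Unique Games Conjecture anywhere.

\subsection{Related Work and Special Cases}

\subsubsection{Exact algorithms and heuristics}
Area can be minimized exactly on trees~\cite{FS94}. For fixed $k$ it can also be minimized among mappings that duplicate no gate~\cite{CD94b}. This restriction can be very costly. Suppose that $s$ gates read the same two inputs, and that each of two outputs combines all $s$ of them. Then $\OPT=2$, while a mapping without duplication needs more than $s$ LUTs. Practical mappers enumerate $k$-cuts and choose among them using local estimates of area~\cite{CC04,MBV06,MCB07}.

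\subsubsection{Small lookup tables}
Theorem~\ref{thm:hard} concerns large $k$, but a simple reduction rules out an approximation scheme for every $k\geq3$. Take a cubic graph with edge set $E$. For each vertex, create a gate with two private inputs. For each edge, create an output that combines the gates of its two ends with $k-3$ private inputs, using private gates of fan-in two.

Each output depends on $k+1$ inputs. Its cut must therefore contain a gate, and the gate of either end suffices. So $\OPT$ equals $|E|$ plus the vertex cover number, which is APX-hard to compute in cubic graphs~\cite{AK00}. Together with Theorem~\ref{thm:alg}, this shows that for every fixed $k\geq3$ a constant ratio is the best kind of guarantee possible, unless $\mathsf{P}=\mathsf{NP}$.

\subsubsection{Techniques}
Our reduction replaces each variable by a large cloud, samples a carefully chosen number of copies of the constraints, and proves soundness by a union bound. Guruswami and Lee~\cite{GL15} used this technique for $H$-Transversal.

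The proof of Theorem~\ref{thm:shift} is a long code reduction over $\Z_\ell$ in the style of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO07}. Tests that shift all coordinates together also appear in Svensson's work on vertex deletion in acyclic graphs~\cite{Sve13}. Splitting a 2-to-2 constraint into two permutations is standard, and Bhangale and Khot~\cite{BK19} used it to obtain NP-hardness results. We make many independent splits at once in order to keep the completeness close to $1$.

The algorithm uses important separators~\cite{Marx06,CLL09,CHM13} and rounding by exponential clocks~\cite{BNS18}.

\subsection{Open Problems}
A factor of $k^{o(1)}$ separates Theorems~\ref{thm:hard} and~\ref{thm:alg}. We do not know whether a ratio of $O(k)$ is possible, or whether the hardness holds assuming only $\mathsf{P}\neq\mathsf{NP}$. The best constants for the values $k=4$ and $k=6$ used in practice are also open.

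Designers often minimize area among mappings of minimum depth. Our lower bound applies to that version as well (Remark~\ref{rem:depth}), but our algorithm does not control depth.

\subsection{Organization}
Section~\ref{sec:prelim} proves a basic fact about mappings and states the results that we cite. Section~\ref{sec:lut} derives Theorem~\ref{thm:hard} from Theorem~\ref{thm:shift}, which is proved in Section~\ref{sec:shift}. Appendix~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

\section{Preliminary}
\label{sec:prelim}

\noindent{\bf Notation.}
We write $[m]=\{1,\dots,m\}$. All paths are directed. Gates with no path to an output can be deleted without changing $\OPT$.

For a cut $C$ of $v$, let $\cone(v,C)$ be the set of nodes that have a path to $v$ avoiding $C$. This set contains $v$, contains no input, and is disjoint from $C$. Moreover, $C$ is a cut of every gate in it.

\begin{lemma}
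\label{lem:cover}
Let $S$ be a mapping, and fix a $k$-cut $C_v\subseteq S\cup I$ for each $v\in S$. Every gate $u$ that has a path to an output lies in $\cone(v,C_v)$ for some $v\in S$. In particular, $u$ has a $k$-cut contained in $S\cup I$.
\end{lemma}
\begin{proof}
Take a shortest path from $u$ to $S$, and let $v$ be its last node. All its other nodes are gates outside $S$. Since also $v \notin C_v$, the path avoids $C_v$.
\end{proof}

\medskip\noindent{\bf 2-to-2 Games.}
A 2-to-2 game consists of a bipartite multigraph $(W,V,E)$ without isolated vertices, an alphabet $\Sigma$, and two permutations $\pi_e^0,\pi_e^1$ of $\Sigma$ for each edge $e$. A labeling $\Lambda:W\cup V\to\Sigma$ satisfies $e=(w,v)$ if $\Lambda(w)\in\{\pi_e^0(\Lambda(v)),\pi_e^1(\Lambda(v))\}$. The {\em value} of the game is the largest fraction of edges that one labeling satisfies.

\begin{theorem}[\cite{KMS17,DKKMS18a,DKKMS18b,KMS23}]
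\label{thm:2to2}
For every $\gamma>0$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish the following 2-to-2 games.\footnote{A relation in which each label has exactly two partners is a union of two permutations. A game on a general graph becomes bipartite if we take two copies of its vertex set, which increases the value by a factor of at most $4$.}
\begin{itemize}
\item Completeness: The value is at least $1-\gamma$.
\item Soundness: The value is at most $\gamma$.
\end{itemize}
\end{theorem}

\medskip\noindent{\bf Noise and influences.}
Let $D$ be a finite set, and give $\Z_\ell^D$ the uniform measure. A {\em $\rho$-noisy copy} of $x\in\Z_\ell^D$ keeps each coordinate independently with probability $\rho$, and otherwise resamples it uniformly. Let $T_\rho F(x)$ be the mean of $F$ at a $\rho$-noisy copy of $x$.

We write $\Inf_a^{\leq d}(F)$ for the degree-$d$ influence of the coordinate $a\in D$. It is a convex function of $F$. If $F$ takes values in $[0,1]$, then each of these influences is at most $1$ and their sum is at most $d$ (see~\cite{DMR09,OD14}).

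\begin{theorem}[\cite{DMR09}, building on~\cite{MOO10}]
\label{thm:dmr}
For all $\ell\geq2$, $\rho\in(0,1)$ and $\eta>0$ there are $\tau>0$ and $d\in\mathbb{N}$ with the following property. For every $D$ and all $F,G:\Z_\ell^D\to[0,1]$ such that $\Inf_a^{\leq d}(F)<\tau$ for every $a\in D$,
\[
\E[G\cdot T_\rho F]\leq\bigl(\E F\cdot\E G\bigr)^{1/(1+\rho)}+\eta .
\]
\end{theorem}

Theorem~3.1 of~\cite{DMR09} bounds the left side by $\eta$ plus the probability that two $\rho$-correlated standard Gaussians fall in half-lines of measures $\E F$ and $\E G$. The form above follows by applying two-function hypercontractivity~\cite{OD14} to that probability.

\section{$k$-LUT Mapping}
\label{sec:lut}

In this section we reduce Shift Cover to $k$-LUT Mapping. A first attempt would offer each output $s$ groups of $w$ shared gates and require one group to be in the mapping. If the groups lie side by side, every cut must block all of them, and this forces $sw=O(k)$. One can then either take all groups or pay $w$ separately for each output. So the gap obtained this way is only about $\sqrt{k}$.

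We instead place the alternatives one after another, as the levels of a {\em ladder}. A cut then needs only one level, so there is room for $\Omega(k)$ levels of $\Omega(k)$ gates each. The difficulty is to force several ladders to be cut at matching levels. We use two opposing inequalities. The wiring allows certain ladders to be cut no later than others, while the widths of the levels make any earlier cut too large.

Fix a rational $\epsilon\in(0,1)$, and take $g$ and $c$ from Theorem~\ref{thm:shift}. Let $k$ be large in terms of $\epsilon$, and put $\ell=\lfloor k/(6g)\rfloor$ and $\delta=\ell^{-\epsilon}/10$.

\medskip\noindent{\bf Reduction.}
We first describe a {\em wide network}, whose gates may have any fan-in of at least two. The final network replaces each wide gate by a private binary tree of gates, which we call its {\em block}. We identify the wide gate with the last gate of its block.

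A {\em ladder} is a sequence of disjoint sets of nodes, called levels $0,1,2,\dots$. Level $0$ consists of fresh inputs. Each node of a later level is a wide gate that reads all nodes of the preceding level, and possibly further nodes. Given an instance of Shift Cover, we build three kinds of ladders.
\begin{itemize}
\item {\em Rulers.} For each $i\in[g]$ and $y\in Y$ there is a ruler $R(i,y)$ with levels $0,\dots,2\ell$. Level $j$ has $4\ell+1-2j$ nodes.

\item {\em Couplers.} For each tuple $z=(z_1,\dots,z_g)$ in the support of $\calD$, write $z_i=(y_i,o_i)$ with $o_i\in[\ell]$. There is a coupler $T(z)$ with levels $0,\dots,\ell-1$. Level $t$ has $gt+1$ nodes. For $0\leq t\leq\ell-2$ and each $i$, every node of level $t+1$ also reads all of level $t+o_i$ of $R(i,y_i)$.

\item {\em Pendants.} Choose a polynomially bounded integer $N\geq32$ such that each $Np(y)$ is an integer and $N$ is at least the total number of nodes in rulers and couplers. For each $i\in[g]$ and $y\in Y$ there is a set $\cloud(i,y)$ of $Np(y)$ pendants. Each has levels $0,\dots,2\ell$, and level $j$ has $\ell+j$ nodes. For $0\leq j<2\ell$, every node of level $j+1$ also reads all of level $j$ of $R(i,y)$.
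\end{itemize}

Next we create $M:=\ell N$ {\em tests}, independently at random. To create one, draw $z\sim\calD$. Then draw a pendant $P_i$ uniformly from $\cloud(i,y_i)$, independently for each $i\in[g]$. Write $R_i=R(i,y_i)$ and $T=T(z)$. Let $U$ consist of the following nodes:
\begin{itemize}
\item the last level of $T$ and the last level of each $P_i$;
\item level $\ell-1+o_i$ of each $R_i$;
\item a set of $k-g(5\ell+1)-1+\sum_i o_i$ fresh {\em padding} inputs.
\end{itemize}
The number of padding inputs is nonnegative, because $k\geq6g\ell$ and $\ell\geq2$. Add $k$ private wide gates, called {\em probes}, each reading all of $U$. Finally add one output, a wide gate that reads the $k$ probes.

The construction takes polynomial time. The following lemma describes the small cuts of a test. We say that a set of nodes of the wide network {\em separates} the test if it meets every path from an input to $U$.

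\begin{lemma}
\label{lem:sync}
Fix a test. For $0\leq t\leq\ell-1$, let $C_t$ consist of the padding inputs, level $t$ of $T$, and level $t+o_i$ of both $R_i$ and $P_i$ for every $i$. Then $C_t$ has exactly $k$ nodes and separates the test. Conversely, every separating set with at most $k$ nodes equals some $C_t$.
\end{lemma}
\begin{proof}
Consider the padding inputs together with level $t$ of $T$, level $r_i$ of $R_i$, and level $q_i$ of $P_i$ for each $i$. These ladders are disjoint, so the number of nodes is
\begin{align}
&\Bigl(k-g(5\ell+1)-1+\sum_i o_i\Bigr)+(gt+1)+\sum_i(4\ell+1-2r_i)+\sum_i(\ell+q_i)\notag\\
&\qquad=k+\sum_i(q_i-r_i)+\sum_i(t+o_i-r_i).\label{eq:size}
\end{align}
In particular $|C_t|=k$.

A path from an input to $U$ is either a single padding input, or it stays within $T$, the $R_i$ and the $P_i$. If it starts in $T$ or in $P_i$, it visits every level of that ladder and so meets $C_t$. Suppose that it starts in $R_i$ and does not visit level $t+o_i$ of $R_i$. It cannot end at an earlier level, so it leaves $R_i$ from a level $j<t+o_i$. It then enters $P_i$ at level $j+1\leq t+o_i$, or enters $T$ at level $j-o_i+1\leq t$. In either case it continues to the last level of that ladder and meets $C_t$.

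For the converse, let $C$ separate the test, and call a level {\em full} if it is contained in $C$. A path can pass through consecutive levels that are not full while avoiding $C$. Hence $T$ and each $P_i$ have a full level. Let $t$ and $q_i$ be their {\em last} full levels. For the same reason $R_i$ has a full level numbered at most $\ell-1+o_i$. Let $r_i$ be its {\em first} full level.

If $r_i>q_i$, then $q_i<2\ell$. Some path avoiding $C$ then runs through levels $0,\dots,q_i$ of $R_i$ and levels $q_i+1,\dots,2\ell$ of $P_i$. If $r_i>t+o_i$, then $t\leq\ell-2$. Some path avoiding $C$ then runs through levels $0,\dots,t+o_i$ of $R_i$ and levels $t+1,\dots,\ell-1$ of $T$. Both paths end in $U$, which is impossible. Thus $r_i\leq q_i$ and $r_i\leq t+o_i$ for every $i$.

The set $C$ also contains all padding inputs. By~\eqref{eq:size}, the bound $|C|\leq k$ forces $q_i=r_i=t+o_i$ for every $i$, and then $C=C_t$.
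\end{proof}

\medskip\noindent{\bf Completeness.}
A good cover tells us which few levels of each pendant to take.

\begin{lemma}
\label{lem:complete}
In the completeness case of Theorem~\ref{thm:shift}, $\OPT\leq(6gc\ln\ell+3)M$ with probability at least $3/4$.
\end{lemma}
\begin{proof}
Let $A$ be the promised set. The expected number of tests whose tuple is not covered by $A$ is at most $M/\ell^2$. By Markov's inequality, with probability at least $3/4$ there are at most $4M/\ell^2$ such tests. Assume this, and put the following wide gates in $S$.
\begin{itemize}
\item The $M$ outputs.
\item All wide gates of the rulers and couplers. There are at most $N\leq M$ of them.
\item For each pendant in $\cloud(i,y)$, every level $j\in[2\ell]$ with $(y,j\bmod\ell)\in A$. There are $gN$ pendants. Each contributes at most $2c\ln\ell$ levels of at most $3\ell$ gates, for a total of at most $6gc(\ln\ell)M$.
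\item For each test whose tuple is not covered, level $o_i$ of each of its pendants $P_i$. These have at most $(4M/\ell^2)\cdot3g\ell\leq M$ gates in total.
\end{itemize}

A gate in a ruler, a pendant or a coupler is reachable from at most $4\ell+1$, $5\ell+1$ or $g(4\ell+1)+1$ inputs, respectively. Each of these numbers is at most $k$, so those inputs form a $k$-cut of the gate.

For each test, some $C_t$ is contained in $S\cup I$. We take the shift $t$ by which $A$ covers its tuple, or $t=0$ if the tuple is not covered. A path in the final network leaves a block only through its last gate. By Lemma~\ref{lem:sync}, $C_t$ is therefore a $k$-cut of the output of the test. So $S$ is a mapping of the stated size.
\end{proof}

\medskip\noindent{\bf Soundness.}
A small mapping contains few pendant levels. There are few enough ways of choosing them that a union bound applies.

\begin{lemma}
\label{lem:sound}
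In the soundness case of Theorem~\ref{thm:shift}, $\OPT>\delta\ell M$ with probability at least $3/4$.
\end{lemma}
\begin{proof}
Consider pairs $(P,j)$ in which $P$ is a pendant and $j\in[2\ell]$. There are $2gM$ such pairs. A set $B$ of pairs {\em passes} a test if there is a $t\in\{0,\dots,\ell-1\}$ with $(P_i,t+o_i)\in B$ for all $i$.

\begin{claim}
\label{claim:union}
With probability at least $3/4$, every $B$ with $|B|\leq\delta M$ passes fewer than $M/2$ tests.
\end{claim}
\begin{proof}
Fix $B$. Let $f_i(y,j)$ be the fraction of pendants $P\in\cloud(i,y)$ such that $(P,j')\in B$ for some $j'\equiv j\pmod\ell$. Put $f=\max_i f_i$. Since $\nu(y,j)=p(y)/\ell$ and $|\cloud(i,y)|=Np(y)$,
\[
\E_\nu f\leq\sum_i\E_\nu f_i\leq\frac{|B|}{\ell N}\leq\delta .
\]

Given the tuple $z$ of a test, its pendants are independent. So $B$ passes the test with probability at most $\min\{1,\sum_t\prod_i f(z_i+t)\}$. By the soundness hypothesis, the average of this quantity over $z$ is at most $1/4$. The tests are independent, and Hoeffding's inequality shows that $B$ passes at least $M/2$ of them with probability at most $e^{-M/8}$.

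The number of sets $B$ is at most $(2eg/\delta)^{\delta M}$. This is at most $e^{M/16}$ for large $\ell$, because $\delta\ln(2eg/\delta)$ tends to $0$. The total failure probability is at most $e^{-M/16}\leq1/4$.
\end{proof}

Assume the event in Claim~\ref{claim:union}, and suppose that $S$ is a mapping with $|S|\leq\delta\ell M$. Let $B$ consist of the pairs $(P,j)$ such that $S$ meets the block of every gate in level $j$ of $P$. Each such level has at least $\ell$ gates, and blocks are disjoint. Hence $|B|\leq\delta M$.

\begin{claim}
\label{claim:probe}
If $B$ does not pass a test, then $S$ meets the block of each of its $k$ probes.
\end{claim}
\begin{proof}
Suppose that $S$ misses the block of some probe. By Lemma~\ref{lem:cover}, this probe has a $k$-cut $C\subseteq S\cup I$. The cut avoids the block of the probe, so it meets every path of the final network from an input to $U$.

Let $\bar C$ consist of the inputs in $C$ and the wide gates whose blocks meet $C$. Then $|\bar C|\leq k$. A path of the wide network lifts to a path of the final network that uses only its own input and the blocks of its own gates. Therefore $\bar C$ separates the test.

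By Lemma~\ref{lem:sync}, $\bar C=C_t$ for some $t$. As $t+o_i\geq1$, we get $(P_i,t+o_i)\in B$ for every $i$. So $B$ passes the test.
\end{proof}

More than $M/2$ tests are not passed, and their probes are private. Thus $|S|>kM/2>\delta\ell M$, a contradiction.
\end{proof}

The ratio between the bounds of Lemmas~\ref{lem:sound} and~\ref{lem:complete} is
\[
\frac{\delta\ell}{6gc\ln\ell+3}=\Omega_\epsilon\Bigl(\frac{k^{1-\epsilon}}{\log k}\Bigr),
\]
which exceeds $k^{1-2\epsilon}$ for large $k$. An algorithm with ratio $k^{1-2\epsilon}$ would therefore distinguish the two cases of Theorem~\ref{thm:shift} with bounded error. Since $\epsilon$ was arbitrary, Theorem~\ref{thm:hard} follows.

\begin{rem}
\label{rem:depth}
The mapping in Lemma~\ref{lem:complete} has two layers of LUTs. One layer never suffices, because the inputs that reach an output separate its test and are not of the form $C_t$. So Theorem~\ref{thm:hard} also holds for minimizing area among mappings of minimum depth.
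\end{rem}

\section{Shift Cover}
\label{sec:shift}

We now prove Theorem~\ref{thm:shift} by a reduction from 2-to-2 Games. A single long code dictator covers a tuple only with a small constant probability. We therefore give every label $m=O(\log\ell)$ coordinates that succeed independently. Set
\[
\rho=\epsilon/4,\qquad g=\lceil10/\epsilon\rceil,\qquad m=\lceil3(2/\rho)^g\ln\ell\rceil,\qquad\eta=\ell^{-3}.
\]
For large $\ell$ we have $m\leq c\ln\ell$, where $c:=4(2/\rho)^g$.

Take $\tau$ and $d$ from Theorem~\ref{thm:dmr} for these $\ell$, $\rho$ and $\eta$. Apply Theorem~\ref{thm:2to2} with
\[
\gamma=\min\Bigl\{\frac{1}{g\ell^3},\ \frac{\tau^2}{80d}\Bigr\}.
\]
Note that $\tau$ and $d$ do not depend on the alphabet $\Sigma$.

\medskip\noindent{\bf Reduction.}
Let $(W,V,E)$ be the game and let $D=\Sigma\times[m]$. For $e\in E$ and $b\in\{0,1\}^m$, define a permutation of $D$ by
\[
\sigma_{e,b}(\alpha,h)=(\pi_e^{b_h}(\alpha),h).
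\]
For $x\in\Z_\ell^D$ and a permutation $\sigma$ of $D$, the vector $x\circ\sigma$ has entry $x_{\sigma(a)}$ in coordinate $a$.

Let $\Omega=V\times\Z_\ell^D$, where $(v,x)+t$ adds $t$ to every coordinate of $x$. Every orbit of this action has $\ell$ points. Choosing one representative from each orbit identifies $\Omega$ with $Y\times\Z_\ell$. A tuple of $\calD$ is drawn as follows.
\begin{itemize}
\item Let $w\in W$ be the end of a uniformly random edge, and let $x\in\Z_\ell^D$ be uniform.
\item Independently for each $i\in[g]$, choose a uniformly random edge $e_i=(w,v_i)$ at $w$, a uniform $b^i\in\{0,1\}^m$, and a $\rho$-noisy copy $x^i$ of $x$.
\item Put $z_i=(v_i,\ x^i\circ\sigma_{e_i,b^i})$.
\end{itemize}

Each $e_i$ is uniformly distributed in $E$. So each $z_i$ consists of a vertex drawn in proportion to its degree and an independent uniform vector. This marginal $\nu$ has the required form, with common denominator $|E|\ell^{|D|-1}$ for the numbers $p(y)$. Since $g$, $\ell$ and $|D|$ are constants, $\calD$ can be listed in polynomial time.

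\medskip\noindent{\bf Completeness.}
Suppose that $\Lambda$ satisfies at least a $1-\gamma$ fraction of the edges. Let
\[
A=\{(v,x):x_{(\Lambda(v),h)}=0\text{ for some }h\in[m]\}.
\]
Each $h$ contributes one point to each orbit, so $A$ has at most $m$ points per orbit.

With probability at least $1-g\gamma$, all of $e_1,\dots,e_g$ are satisfied. Condition on such a choice of edges. Call $h\in[m]$ {\em good} if the following two conditions hold for every $i$:
\begin{itemize}
\item $\pi_{e_i}^{b^i_h}(\Lambda(v_i))=\Lambda(w)$;
\item coordinate $(\Lambda(w),h)$ was kept when $x^i$ was drawn.
\end{itemize}
Each $h$ is good with probability at least $(\rho/2)^g$, independently of the others. Hence no $h$ is good with probability at most $\exp(-m(\rho/2)^g)\leq\ell^{-3}$.

If $h$ is good, then for every $i$ the vector of $z_i$ has entry $x_{(\Lambda(w),h)}$ in coordinate $(\Lambda(v_i),h)$. The shift $t=-x_{(\Lambda(w),h)}$ then moves every $z_i$ into $A$. So $A$ fails to cover the tuple with probability at most $g\gamma+\ell^{-3}\leq\ell^{-2}$.

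\medskip\noindent{\bf Soundness.}
Suppose that the game has value at most $\gamma$, and let $f:\Omega\to[0,1]$ satisfy $\E_\nu f\leq\delta$. Write $f_v(x)=f(v,x)$. For $w\in W$ define
\[
F_w(x)=\E_{e=(w,v),\,b}\ f_v(x\circ\sigma_{e,b}),
\]
where $e$ is a uniformly random edge at $w$ and $b$ is uniform.

Given $w$ and $x$, the points $z_i$ are independent. Shifting all coordinates commutes with noise and with permuting the coordinates, and it preserves the uniform measure. Therefore, for every $t$,
\begin{equation}
\label{eq:moment}
\E\Bigl[\prod_{i=1}^g f(z_i+t)\Bigm|w\Bigr]=\E\bigl[(T_\rho F_w)^g\bigr].
\end{equation}

Call $w$ {\em heavy} if $\E F_w>\ell^{-\epsilon}$. Since $\E_w\E F_w=\E_\nu f\leq\ell^{-\epsilon}/10$, a random $w$ is heavy with probability at most $1/10$. Call $w$ {\em influential} if $\Inf_a^{\leq d}(F_w)\geq\tau$ for some $a\in D$.

\begin{claim}
\label{claim:decode}
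A random $w$ is influential with probability at most $1/20$.
\end{claim}
\begin{proof}
For each influential $w$, fix such a coordinate $a_w$, and label $w$ by its $\Sigma$-component. For each $v\in V$, let
\[
L_v=\{a\in D:\Inf_a^{\leq d}(f_v)\geq\tau/2\},
\]
so that $|L_v|\leq2d/\tau$. Label $v$ by the $\Sigma$-component of a uniformly random element of $L_v$. Vertices left without a label are labeled arbitrarily.

For an influential $w$, convexity gives
\[
\tau\leq\E_{e=(w,v),\,b}\ \Inf^{\leq d}_{\sigma_{e,b}^{-1}(a_w)}(f_v).
\]
Influences are at most $1$, so $\sigma_{e,b}^{-1}(a_w)\in L_v$ with probability at least $\tau/2$ over $e$ and $b$. In that event $v$ picks this element with probability at least $\tau/(2d)$, and then $e$ is satisfied.

The value of the game is thus at least $\Pr[w\text{ is influential}]\cdot\tau^2/(4d)$. It is also at most $\gamma\leq\tau^2/(80d)$, and the claim follows.
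\end{proof}

\begin{claim}
\label{claim:moment}
If $w$ is neither heavy nor influential, then $\E[(T_\rho F_w)^g]\leq\ell^{-2}$.
\end{claim}
\begin{proof}
Let $\mu_j=\E[(T_\rho F_w)^j]$. This sequence is nonincreasing and $\mu_0=1$. Suppose that $\mu_g>\ell^{-2}$, so that $\mu_j>\ell^{-2}$ for all $j\leq g$. For $j\in[g]$, apply Theorem~\ref{thm:dmr} with $F=F_w$ and $G=(T_\rho F_w)^{j-1}$. It gives
\begin{align*}
\mu_j&\leq(\ell^{-\epsilon}\mu_{j-1})^{1/(1+\rho)}+\ell^{-3}
=\mu_{j-1}\bigl(\ell^{-\epsilon}\mu_{j-1}^{-\rho}\bigr)^{1/(1+\rho)}+\ell^{-3}\\
&\leq\mu_{j-1}\bigl(\ell^{-(\epsilon-2\rho)/(1+\rho)}+\ell^{-1}\bigr)
\leq2\ell^{-\epsilon/4}\mu_{j-1}\leq\ell^{-\epsilon/5}\mu_{j-1}
\end{align*}
for large $\ell$. Hence $\mu_g\leq\ell^{-g\epsilon/5}\leq\ell^{-2}$, a contradiction.
\end{proof}

When $w$ is heavy or influential, we bound the minimum in Theorem~\ref{thm:shift} by $1$. For every other $w$, we use~\eqref{eq:moment} and Claim~\ref{claim:moment} for each of the $\ell$ shifts. The expectation is then at most
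\[
\frac1{10}+\frac1{20}+\ell\cdot\ell^{-2}\leq\frac14 .
\]
This proves Theorem~\ref{thm:shift}.

\begin{thebibliography}{99}
\small

\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. {\em Theoretical Computer Science}, 237, 2000.

\bibitem{BK19} A.~Bhangale and S.~Khot. UG-hardness to NP-hardness by losing half. In {\em CCC}, 2019.

\bibitem{BNS18} N.~Buchbinder, J.~Naor, and R.~Schwartz. Simplex partitioning via exponential clocks and the multiway-cut problem. {\em SIAM Journal on Computing}, 47, 2018.

\bibitem{CC04} D.~Chen and J.~Cong. DAOmap: a depth-optimal area optimization mapping algorithm for FPGA designs. In {\em ICCAD}, 2004.

\bibitem{CLL09} J.~Chen, Y.~Liu, and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. {\em Algorithmica}, 55, 2009.

\bibitem{CHM13} R.~Chitnis, M.~Hajiaghayi, and D.~Marx. Fixed-parameter tractability of directed multiway cut parameterized by the size of the cutset. {\em SIAM Journal on Computing}, 42, 2013.

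\bibitem{CD94a} J.~Cong and Y.~Ding. FlowMap: an optimal technology mapping algorithm for delay optimization in lookup-table based FPGA designs. {\em IEEE Transactions on CAD}, 13, 1994.

\bibitem{CD94b} J.~Cong and Y.~Ding. On area/depth trade-off in LUT-based FPGA technology mapping. {\em IEEE Transactions on VLSI Systems}, 2, 1994.

\bibitem{DKKMS18a} I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer, and M.~Safra. Towards a proof of the 2-to-1 games conjecture? In {\em STOC}, 2018.

\bibitem{DKKMS18b} I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer, and M.~Safra. On non-optimally expanding sets in Grassmann graphs. In {\em STOC}, 2018.

\bibitem{DMR09} I.~Dinur, E.~Mossel, and O.~Regev. Conditional hardness for approximate coloring. {\em SIAM Journal on Computing}, 39, 2009.

\bibitem{FS94} A.~H. Farrahi and M.~Sarrafzadeh. Complexity of the lookup-table minimization problem for FPGA technology mapping. {\em IEEE Transactions on CAD}, 13, 1994.

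\bibitem{GL15} V.~Guruswami and E.~Lee. Inapproximability of $H$-Transversal/Packing. In {\em APPROX}, 2015. arXiv:1506.06302.

\bibitem{KKMO07} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? {\em SIAM Journal on Computing}, 37, 2007.

\bibitem{KMS17} S.~Khot, D.~Minzer, and M.~Safra. On independent sets, 2-to-2 games, and Grassmann graphs. In {\em STOC}, 2017.

\bibitem{KMS23} S.~Khot, D.~Minzer, and M.~Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. {\em Annals of Mathematics}, 198, 2023.

\bibitem{LP93} I.~Levin and R.~Y. Pinter. Realizing expression graphs using table-lookup FPGAs. In {\em EURO-DAC}, 1993.

\bibitem{MBV06} V.~Manohararajah, S.~D. Brown, and Z.~G. Vranesic. Heuristics for area minimization in LUT-based FPGA technology mapping. {\em IEEE Transactions on CAD}, 25, 2006.

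\bibitem{Marx06} D.~Marx. Parameterized graph separation problems. {\em Theoretical Computer Science}, 351, 2006.

\bibitem{MCB07} A.~Mishchenko, S.~Chatterjee, and R.~K. Brayton. Improvements to technology mapping for LUT-based FPGAs. {\em IEEE Transactions on CAD}, 26, 2007.

\bibitem{MOO10} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. {\em Annals of Mathematics}, 171, 2010.

\bibitem{OD14} R.~O'Donnell. {\em Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Sve13} O.~Svensson. Hardness of vertex deletion and project scheduling. {\em Theory of Computing}, 9, 2013.

\bibitem{ZMM96} S.~Zhang, D.~M. Miller, and J.~C. Muzio. Notes on ``Complexity of the lookup-table minimization problem for FPGA technology mapping''. {\em IEEE Transactions on CAD}, 15, 1996.

\end{thebibliography}

\appendix

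\section{Approximation Algorithm for $k$-LUT Mapping}
\label{sec:alg}

Here we prove Theorem~\ref{thm:alg}. We may assume that every gate has a path to an output. The algorithm has two steps.
\begin{enumerate}
\item Cover all gates fractionally by cones of $k$-cuts.
\item Order the cones at random according to their weights. Starting from the outputs, implement each gate that is needed with the first cone that contains it.
\end{enumerate}

\medskip\noindent{\bf Covering by Cones.}
A cut $C$ of $v$ is {\em important} if it is inclusion-minimal and no cut $C'$ of $v$ with $|C'|\leq|C|$ has $\cone(v,C')\supsetneq\cone(v,C)$. Reverse all arcs, and add a new sink that receives an arc from every input. The important cuts of $v$ are then exactly the important separators between $v$ and this sink. So $v$ has at most $4^k$ important $k$-cuts, and they can be listed in time $2^{O(k)}n^{O(1)}$~\cite{Marx06,CLL09,CHM13}.

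Every $k$-cut of $v$ can be replaced by an important $k$-cut whose cone contains the original cone. To see this, take a $k$-cut whose cone is inclusion-maximal among those containing the original, and pass to a minimal cut inside it.

Let $\mathcal{K}$ be the family of all pairs $K=(v,C)$ in which $C$ is an important $k$-cut of $v$. We call such a pair a cone. We write $\partial K=C$, and $u\in K$ if $u\in\cone(v,C)$. We solve the following LP.
\begin{align*}
\text{minimize}\qquad&\sum_{K\in\mathcal{K}}y_K\\
\text{subject to}\qquad&\sum_{K\ni u}y_K\geq1&&\text{for every gate }u,\\
&y_K\geq0&&\text{for every }K\in\mathcal{K}.
\end{align*}
Let $y$ be an optimal solution and let $Z$ be its value. By Lemma~\ref{lem:cover}, the cones of an optimal mapping cover every gate. Replacing their cuts by important ones shows that $Z\leq\OPT$.

\medskip\noindent{\bf Rounding.}
Give each cone $K$ with $y_K>0$ an independent exponential clock $\theta_K$ of rate $y_K$. For a gate $u$, let $K(u)$ be the cone containing $u$ whose clock is smallest, and let $\theta(u)$ be that clock. Only the order of the clocks matters. It can be generated by repeatedly drawing one of the remaining cones with probability proportional to $y_K$.

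Let $S$ be the smallest set with the following two properties:
\begin{itemize}
\item $S$ contains all outputs;
\item if $u\in S$, then every gate in $\partial K(u)$ belongs to $S$.
\end{itemize}
Since $\partial K(u)$ is a $k$-cut of $u$, the set $S$ is a mapping.

Call a cone {\em used} if it equals $K(u)$ for some $u\in S$. Each gate of $S$ is an output or lies in $\partial K$ for a used cone $K$. Hence
\begin{equation}
\label{eq:used}
|S|\leq|O|+k\cdot(\text{number of used cones}).
\end{equation}
Let $\phi(t)$ be the expected number of used cones with $\theta_K>t$. The next lemma bounds it in terms of the cones that are later still.

\begin{lemma}
\label{lem:recursion}
For all $s,t\geq0$, we have $\phi(t)\leq e^{-t}(|O|+ksZ)+k\,\phi(s)$.
\end{lemma}
\begin{proof}
The LP constraint gives $\Pr[\theta(u)>t]\leq e^{-t}$ for every gate $u$. Also $\Pr[\theta_K\leq s]\leq sy_K$ for every cone $K$.

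The number of used cones with clock larger than $t$ is at most the number of gates $u\in S$ with $\theta(u)>t$. Each such gate falls into at least one of three classes.
\begin{itemize}
\item It is an output. The expected number of these is at most $e^{-t}|O|$.
\item It lies in $\partial K$ for a cone $K$, used or not, with $\theta_K\leq s$. A cone contains no node of its own cut, so $\theta(u)$ is independent of $\theta_K$ when $u\in\partial K$. The expected number of these gates is therefore at most $\sum_K sy_K\cdot k\cdot e^{-t}=e^{-t}ksZ$.
\item It lies in $\partial K$ for a used cone $K$ with $\theta_K>s$. The expected number of these is at most $k\,\phi(s)$.
\end{itemize}
Adding the three bounds proves the lemma.
\end{proof}

Recall that $\lambda=\ln2k>1$. Put $t_0=\lambda+\ln\lambda\leq2\lambda$ and $t_j=t_0+j\lambda$, so that
\[
k^je^{-t_j}=\frac{2^{-j}}{2k\lambda}.
\]
Apply Lemma~\ref{lem:recursion} repeatedly, with $t=t_j$ and $s=t_{j+1}$. After $j$ steps the remainder is $k^j\phi(t_j)\leq k^j\,n\,e^{-t_j}$, which tends to $0$. We obtain
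\[
\phi(t_0)\leq\frac{1}{2k\lambda}\sum_{j\geq0}2^{-j}\bigl(|O|+kZt_{j+1}\bigr)
=\frac{2|O|+kZ(2t_0+4\lambda)}{2k\lambda}
\leq\frac{|O|}{k}+4Z .
\]

The expected number of cones with clock at most $t_0$ is at most $t_0Z$. By~\eqref{eq:used},
\[
\E|S|\leq|O|+k\bigl(t_0Z+\phi(t_0)\bigr)\leq2|O|+k(\lambda+\ln\lambda+4)Z .
\]
Both $|O|$ and $Z$ are at most $\OPT$. The LP has at most $4^kn$ variables, so the algorithm runs in time $2^{O(k)}n^{O(1)}$. This proves Theorem~\ref{thm:alg}.

\end{document}
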